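# Short proofs for the parameterized complexity of atom reconfiguration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cooper, Maaz, Mouawad and Nishimura proved that token moving, parameterized by the number of moves, is fixed-parameter tractable for unlabelled tokens and W[1]-hard for labelled tokens. Both statements hold for graphs and for digraphs. We give short, self-contained proofs of both. For unlabelled tokens, the optimum equals the least number of tokens touched by a flow, and one recurrence computes it. For labelled tokens, we give a direct reduction from Multicoloured Clique whose soundness follows by counting moves and empty vertices.

## 1. Introduction

Let $D=(V,E)$ be a digraph on $n$ vertices, each holding at most one token. A *move* takes one token along a directed path whose other vertices are all empty. An undirected edge is treated as two opposite arcs. It therefore suffices to give algorithms for digraphs and hardness proofs for undirected graphs.

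In *Token Moving*, the tokens start on a set $S$ and must end on a set $T$ of the same size, using at most $\ell$ moves. In the *unlabelled* problem, any token may end on any vertex of $T$. In the *labelled* problem, each token has its own destination. Put
$$k=|S|,\qquad d=|S\setminus T|,\qquad f=|V\setminus(S\cup T)|.$$

### Previous work

Călinescu, Dumitrescu and Pach [3] proved that minimizing the number of moves is NP-hard, even on grids. The main result of Cooper, Maaz, Mouawad and Nishimura [4] is the following dichotomy.

> With parameter $\ell$ or $\ell+f$, on graphs and on digraphs, unlabelled Token Moving is fixed-parameter tractable and labelled Token Moving is W[1]-hard.

Their algorithms rest on an exchange argument showing that no token needs to move twice. They then contract the instance and show that the paths of some optimal solution form a forest. For digraphs, this takes a minimal counterexample and an analysis of the segments of a cycle. They finish with Steiner trees for graphs, and with enumeration of forests and weighted colour coding for digraphs.

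Their undirected hardness proof uses a breadth-first layering of a cubic pattern graph, a clock gadget, exponentially growing groups of tokens, and a case analysis of possible detours.

I know of no simpler proof of either half, and the recent paper [2] still refers to [4] for these results. In related work, El Sabeh et al. [7] show how to make a path system in an undirected graph cycle-free and order it so that each token moves at most once.

### What is new

We prove the dichotomy in the following form.

**Theorem A.** *For unlabelled tokens on a digraph, one can find a shortest solution, or decide that none exists, in time $9^d n^{O(1)}$.*

Every solution has at least $d$ moves, so we may reject when $d>\ell$. This gives time $9^\ell n^{O(1)}$.

**Theorem B.** *Labelled Token Moving on undirected graphs is W[1]-hard with parameter $\ell+f$.*

The main contribution is the two proofs. The first never rearranges a sequence of moves, and needs no contraction or colour coding. The second needs no layering, clock gadget or case analysis. Apart from shortest-path computation, the only outside result they use is the W[1]-hardness of Multicoloured Clique.

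The proofs also give more than [4]. The algorithm is single-exponential, and its exponent depends only on $d$, even for digraphs. The reduction runs in polynomial time and has $\ell=O(q^3)$ for a pattern on $q$ vertices, where the undirected reduction of [4] has $\ell=q^{O(q)}$.

Several ingredients are borrowed:

- Lemma 1 is the classical cycle-cancelling argument for flows [1].
- The recurrence in Section 2.2 adapts the Steiner tree algorithm of Dreyfus and Wagner [6], in the "send-and-split" form that Erickson, Monma and Veinott [8] gave for flows.
- Moving the last token on a flow path, as in Lemma 2(b), also appears in a geometric feasibility argument in [10].
- The reduction keeps from [4] the idea of selecting one vertex of each colour by parking its token, at a price of two moves.

## 2. Unlabelled tokens: proof of Theorem A

### 2.1 Moves and flows

A *flow* is a function $x:E\to\mathbb Z_{\ge0}$. Write $\partial x(v)$ for the outflow minus the inflow at $v$. The *support* of $x$ consists of the arcs with positive flow, and $V(x)$ is the set of their endpoints. Write $\mathbf 1_U$ and $\mathbf 1_v$ for the indicator functions of a set $U$ and a vertex $v$.

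An *$(S,T)$-flow* is a flow with $\partial x=\mathbf 1_S-\mathbf 1_T$. Its *cost* is $|S\cap V(x)|$, the number of tokens it touches.

**Lemma 1.** *An $(S,T)$-flow can be turned, in polynomial time, into one of no greater cost whose support is a forest when directions are ignored. Here two opposite arcs count as a cycle.*

*Proof.* Suppose the support contains a cycle. Traverse it so that at least one arc points backward, and let $\varepsilon$ be the least flow on a backward arc. Add $\varepsilon$ on the forward arcs and subtract $\varepsilon$ on the backward arcs. This preserves $\partial x$ and nonnegativity, and the new support is a proper subset of the old one. Repeat. ∎

**Lemma 2.**

*(a) A solution with $j$ moves gives an $(S,T)$-flow of cost at most $j$.*

*(b) An $(S,T)$-flow of cost $j$ gives, in polynomial time, a solution with at most $j$ moves.*

*Proof.* (a) Send one unit along the path of each move. A move from $s$ to $t$ contributes $\mathbf 1_s-\mathbf 1_t$ to $\partial x$, and these terms sum to $\mathbf 1_S-\mathbf 1_T$. If $v\in S$ lies on one of the paths, then the token that started on $v$ must move at some time. So the cost is at most the number of tokens that move, which is at most $j$.

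(b) We use induction on $j$, over all starting sets $S$. By Lemma 1, assume that the support of the flow $x$ is a forest. If $x=0$, then $S=T$ and we are done.

Otherwise some vertex $t$ has inflow but no outflow. Since $\partial x(t)\ge-1$, its inflow is exactly $1$, and $t\in T\setminus S$. Walk backward from $t$ along support arcs until the first vertex $s\in S$. The walk cannot repeat a vertex, since there is no cycle. It cannot get stuck, since a vertex outside $S$ has at least as much inflow as outflow.

We have found a path from $s$ to $t$ whose only token is on $s$. Move that token to $t$, and subtract one unit of flow along the path. The result is an $(S',T)$-flow $x'$, where $S'=(S\setminus\{s\})\cup\{t\}$. No flow touches $t$ any more, so
$$S'\cap V(x')\subseteq (S\cap V(x))\setminus\{s\}.$$
Thus $x'$ has cost at most $j-1$, and induction applies. ∎

It remains to find a cheapest $(S,T)$-flow.

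### 2.2 Finding a cheapest flow

Add an isolated vertex $r\notin S\cup T$ to $D$. Put
$$K=S\,\triangle\, T,\qquad b=\mathbf 1_S-\mathbf 1_T,\qquad w=\mathbf 1_S,$$
and extend $b$ and $w$ to sets by summation. Then $|K|=2d$, $b(K)=0$, and $b$ vanishes outside $K$.

For $X\subseteq K$, define a digraph on $V$ by
$$D_X=\begin{cases}
D&\text{if } b(X)>0,\\
D\text{ with all arcs reversed}&\text{if } b(X)<0,\\
\text{the complete digraph}&\text{if } b(X)=0.
\end{cases}$$
Give each arc $uv$ of $D_X$ length $w(u)$. Let $\delta_X(u,v)$ be the distance from $u$ to $v$ in $D_X$, possibly infinite. A path $P$ ending at $v$ has length $w(V(P)\setminus\{v\})$.

We compute a table $C(X,v)$, to be read as the price of gathering the supplies and demands of $X$ at $v$. A surplus travels forward, a deficit travels backward, and a balanced set needs no arcs of $D$. Define
$$C(\emptyset,v)=0,\qquad C(\{u\},v)=\delta_{\{u\}}(u,v),$$
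and, for $|X|\ge2$,
$$C(X,v)=\min_{u\in V,\ \emptyset\ne Y\subsetneq X}\bigl(C(Y,u)+C(X\setminus Y,u)+\delta_X(u,v)\bigr).\tag{1}$$

**Lemma 3.** *The least cost of an $(S,T)$-flow is $C(K,r)$. This value is infinite exactly when no such flow exists.*

*Proof.* **From the table to a flow.** For every finite entry $C(X,v)$ we construct, by induction on $|X|$, a flow $x$ with
$$\partial x=\sum_{z\in X}b(z)(\mathbf 1_z-\mathbf 1_v)
\qquad\text{and}\qquad
w(V(x)\setminus\{v\})\le C(X,v).\tag{2}$$

For $X=\emptyset$, take $x=0$. Otherwise let $u$ be the vertex that gives the value of the entry, and let $P$ be a shortest $u$–$v$ path in $D_X$. Let $y$ send $|b(X)|$ units along $P$ if $b(X)>0$, and along the reverse of $P$ if $b(X)<0$. Let $y=0$ if $b(X)=0$. In each case $y$ is a flow in $D$ with $\partial y=b(X)(\mathbf 1_u-\mathbf 1_v)$.

If $X=\{u\}$, take $x=y$. If $|X|\ge2$, take $x=x_1+x_2+y$, where $x_1,x_2$ are the flows for the two entries that attain the minimum in (1). The equation in (2) follows by addition. The inequality follows from
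$$V(x)\setminus\{v\}\subseteq (V(x_1)\setminus\{u\})\cup(V(x_2)\setminus\{u\})\cup(V(P)\setminus\{v\}).$$

Now take $X=K$ and $v=r$. Since $b(K)=0$ and $r$ is isolated, (2) says that $x$ is an $(S,T)$-flow of cost at most $C(K,r)$.

**From a flow to the table.** Taking $u=v$ in (1) gives
$$C(X\cup Y,v)\le C(X,v)+C(Y,v)\quad\text{for disjoint }X,Y\subseteq K.\tag{3}$$
The triangle inequality for $\delta_X$ gives
$$C(X,v)\le C(X,u)+w(u)\quad\text{for every arc }uv\text{ of }D_X.\tag{4}$$
Both inequalities are trivial for empty sets.

Let $x$ be a cheapest $(S,T)$-flow, and note that $K\subseteq V(x)$. By Lemma 1, assume that its support is a forest. Join $r$ to one vertex of each component by a dummy edge carrying no flow. This gives a tree, which we root at $r$. Let $U_v$ consist of $v$ and its descendants. We prove, from the leaves upward, that
$$C(K\cap U_v,v)\le w(U_v\setminus\{v\}).\tag{5}$$

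Let $u$ be a child of $v$, and put $X=K\cap U_u$. Then $b(X)=b(U_u)$ is the net flow out of $U_u$. Only one tree edge leaves $U_u$, the one between $u$ and $v$. So $b(X)$ is positive if that edge is the arc $uv$, negative if it is the arc $vu$, and zero if it is a dummy edge. In every case, $uv$ is an arc of $D_X$. By (4) and induction,
$$C(X,v)\le C(X,u)+w(u)\le w(U_u).$$
Use (3) to combine these bounds, over all children of $v$, with $C(K\cap\{v\},v)=0$. This proves (5).

At the root, (5) reads $C(K,r)\le w(V(x))$, and $w(V(x))$ is the cost of $x$. ∎

**Proof of Theorem A.** Compute all distances in the three possible digraphs $D_X$, and fill in the table in order of increasing $|X|$. There are $3^{2d}$ pairs $Y\subseteq X\subseteq K$, so filling the table takes $O(9^dn^2)$ arithmetic operations.

If $C(K,r)=\infty$, there is no solution, by Lemmas 2(a) and 3. Otherwise the construction in Lemma 3 gives a cheapest flow. Lemma 2(b) turns it into a solution, which is shortest by Lemma 2(a). ∎

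## 3. Labelled tokens: proof of Theorem B

In *Multicoloured Clique*, we are given a graph $G$ whose vertices are partitioned into colour classes $V_1,\dots,V_q$. We ask for a clique with one vertex in each class. This problem is W[1]-hard with parameter $q$ [9]. We may assume $q\ge3$.

Our instance will have only $q+1$ empty vertices. To test adjacency, we force a move that needs all of them, so that it has no room for a detour.

### Construction

Let $m=q(q-1)$, and let $c_0,c_1,\dots,c_m$ be an Euler tour of the complete loopless digraph on $\{1,\dots,q\}$. Consecutive colours in this sequence differ, every pair of distinct colours occurs consecutively, and every colour occurs among $c_1,\dots,c_m$.

Add the following to $G$:

- For each colour $i$, add a parking vertex $p_i$ adjacent to all of $V_i$.
- For $j=1,\dots,m$, add a vertex $a_j$ adjacent to all of $V_{c_{j-1}}$.
- For $j=1,\dots,m$, add a path on $q-1$ vertices, and make one end adjacent to all of $V_{c_j}$. Call the other end $z_j$. The $q-2$ path vertices other than $z_j$ form the *corridor* $Q_j$.

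Place a token on every vertex except $p_1,\dots,p_q$ and $a_1$. Thus exactly $q+1$ vertices are empty at all times.

Each of the $2m-1$ tokens in the list
$$a_1\leftarrow z_1\leftarrow a_2\leftarrow z_2\leftarrow\cdots\leftarrow a_m\leftarrow z_m$$
must end one place to the left of its start. Call these tokens *couriers*. Every other token is a *resident* and must end where it starts. Set
$$\ell=(2m-1)+2\bigl(q+m(q-2)\bigr).$$

Only the parking vertices lie outside $S\cup T$, so $f=q$ and $\ell+f=O(q^3)$. The construction takes polynomial time.

### A clique gives a solution

Let $v_1,\dots,v_q$ be a clique with $v_i\in V_i$. First move the resident of each $v_i$ to $p_i$.

Then perform rounds $j=1,\dots,m$. At the start of round $j$, the empty vertices are $v_1,\dots,v_q$ and $a_j$. Write $u=v_{c_{j-1}}$ and $v=v_{c_j}$.

1. Move the $q-2$ residents of $Q_j$, nearest to $v$ first, through $v$ to the $q-2$ clique vertices other than $u$ and $v$.
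2. Move the courier on $z_j$ through $Q_j$, $v$ and $u$ to $a_j$.
3. If $j<m$, move the courier on $a_{j+1}$ through $v$ and $Q_j$ to $z_j$.
4. Undo the moves of step 1 in reverse order.

The clique is now empty again, and so is $a_{j+1}$ if $j<m$. After the last round, return the parked residents to $v_1,\dots,v_q$.

Each courier moves once, and $q+m(q-2)$ residents move twice. The total is $\ell$.

### A solution gives a clique

Consider a solution with at most $\ell$ moves. Each courier moves at least once. A resident that moves at all moves at least twice.

To reach $a_j$, the courier from $z_j$ must visit every vertex of $Q_j$ and some vertex of $V_{c_j}$. Hence all $m(q-2)$ corridor residents move, and so does at least one resident of each colour class.

This already accounts for $\ell$ moves. So each courier moves exactly once, and exactly one resident of each class $V_i$ moves. Let $v_i$ be that resident's starting vertex. No other vertex of $V_i$ is ever empty.

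The path of the single move from $z_j$ to $a_j$ therefore has the form
$$z_j,\ \underbrace{Q_j}_{q-2\text{ vertices}},\ v_{c_j},\ \dots,\ v_{c_{j-1}},\ a_j .$$
Every vertex after $z_j$ is empty just before this move. We have displayed $q+1$ distinct such vertices, and only $q+1$ vertices are empty. So the path has no further vertices, and $v_{c_j}$ is adjacent to $v_{c_{j-1}}$ in $G$.

Every pair of colours occurs as $\{c_{j-1},c_j\}$ for some $j$. Hence $v_1,\dots,v_q$ is a clique. ∎

**Remark.** Hardness with parameter $\ell$ holds even when $f=0$. Attach to each $p_i$ a new leaf holding a courier bound for $p_i$, and increase $\ell$ by $q$. In the schedule, these couriers move last. The converse argument is unchanged.

## 4. The other parameters

The dichotomy is now proved. For completeness, we derive the remaining results in the summary table of [4]. The two constructions in this section are those of [4], and only the use of Lemma 2 is new.

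**Parameter $k$.** Since $d\le k$, Theorem A shows that the unlabelled problem is fixed-parameter tractable in $k$.

There is also a kernel with at most $2k$ vertices. Repeatedly delete a vertex $v\notin S\cup T$, adding an arc from each in-neighbour of $v$ to each different out-neighbour. A flow through $v$ can be shortcut by pairing its incoming and outgoing units and discarding any resulting loops. Conversely, flow on a new arc can be rerouted through $v$. Neither operation increases the cost, so by Lemma 2 the optimum is unchanged.

**Parameter $\ell-d$.** Both problems are W[2]-hard, already on undirected graphs. Reduce from Set Cover with universe $R$, family $\mathcal F$ and parameter $h$, which is W[2]-hard [5]. Take the incidence graph of $\mathcal F$ and $R$. Add a path $W$ on $|R|$ vertices, with one end adjacent to all of $\mathcal F$. Put $S=W\cup\mathcal F$ and $T=\mathcal F\cup R$, so that $d=|R|$.

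- For unlabelled tokens, set $\ell=d+h$.
- For labelled tokens, attach an empty leaf to each vertex of $\mathcal F$. Require the tokens on $\mathcal F$ to end where they start, assign the tokens on $W$ bijectively to $R$, and set $\ell=d+2h$.

In any solution, all $d$ tokens on $W$ move. Each vertex of $R$ is entered from a set containing it, so the sets whose tokens move form a cover. In both versions, the budget allows at most $h$ such sets.

Conversely, take a cover of size at most $h$. For labelled tokens, park its tokens on their leaves, move the tokens of $W$ through the cover to $R$, nearest first, and return the parked tokens. For unlabelled tokens, the same paths from $W$ to $R$ form a flow of cost at most $d+h$, and Lemma 2(b) applies.
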